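\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle #1\rangle}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\allowdisplaybreaks

\begin{document}
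\title{Optimal $R$-bounds for Poisson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the $R$-bounds of weighted families of parameter-dependent Poisson operators between Besov and Triebel--Lizorkin spaces, for all orders of smoothness and all weights. This solves a problem of Denk, Lindemulder and Seiler. We also find the optimal Lorentz space in the normal variable. The functions may take values in an arbitrary Banach space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the operators studied in this paper is the solution operator $K_\mu\colon g\mapsto u$ of the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\begin{alignedat}{2}
(1+\mu^2)u-\Delta u&=0&\quad&\text{in }\R^n_+,\\
\gamma_0u&=g&&\text{on }\R^{n-1},
\end{alignedat}
\end{equation}
where $|\arg\mu|<\vartheta<\pi/2$. It is a parameter-dependent Poisson operator of order $d=0$ in the calculus of Boutet de Monvel \cite{Bou71}. For the continuity of such operators in Besov and Triebel--Lizorkin spaces see \cite{Joh96}, and for estimates that are uniform in $\mu$ see \cite{GK93,HL22}. To pass from \eqref{eq:dirichlet} to the heat equation by Weis' multiplier theorem \cite{Wei01}, one needs $R$-bounds instead of uniform bounds. Any loss in the decay with respect to $\mu$ then becomes a loss of regularity in time.

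Hummel \cite{Hum21} proved $R$-bounds for the Poisson operators of parameter-elliptic boundary value problems, in spaces that separate the normal variable from the tangential ones. In general his estimates have an $\eps$-loss. He removed it under a cotype condition, using a lemma of Hyt\"onen and Veraar \cite{HV09}, and he showed that it cannot be removed if the exponent of integrability in the normal direction is less than $2$. He also suggested that cotype is the decisive condition; see Propositions~4.11 and~4.13 in \cite{Hum21} and the discussion there.

The closest earlier work is the paper \cite{DLS25} of Denk, Lindemulder and Seiler, on general scalar Poisson operators of order $d$. To describe it, consider $K_\mu$ as a map from a boundary space of smoothness $s$ to an interior space of smoothness $t$, both with integrability $p$, and put
\[
\sigma:=t+d-\tfrac1p .
\]
In \cite{DLS25} one has $d\le0$ and $s+d-\frac1p\le\sigma\le s$. For $s<0$, Theorem~4.3 there gives the $R$-boundedness of $\{\spk{\mu}^{s-\sigma}K_\mu\}$ from $B^s_{pq}$ to $B^t_{pq}$ and from $B^s_{pp}$ to $F^t_{p\tilde q}$. For $s\ge0$ the natural family is $\{\spk{\mu}^{-\sigma}K_\mu\}$, and its $R$-boundedness is left as an open problem. Theorem~4.5 there treats $\{\spk{\mu}^{-\sigma-\eps}K_\mu\}$ from $B^s_{pp}$ to $H^t_p$ for $p>2$.\footnote{We take the sign of $s$ in the exponent from the proof of that theorem.} The other main result, Theorem~4.11, states that for $d=0$ the family $\{\spk{\mu}^{1/p}K_\mu\}$ is $R$-bounded from $L^q(\R^{n-1})$ to $L^{p,\infty}(\R_+;L^q(\R^{n-1}))$, and that $L^{p,\infty}$ may be replaced by $L^p$ if $p\ge2$.

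In the present paper we compute the $R$-bound of $\{w(\mu)K_\mu\}$ for an arbitrary weight $w$ and all $s,t,d\in\R$ (Theorems~\ref{thm:main} and~\ref{thm:L}). The upper bounds hold for all operator-valued symbol-kernels. Matching lower bounds hold for every nondegenerate scalar one, such as that of \eqref{eq:dirichlet}. The open problem has the following answer. For $s>0$, the $R$-boundedness from $B^s_{pq}$ to $B^t_{pq}$ holds exactly when $q\ge\max(p,2)$, and from $B^s_{pp}$ to $F^t_{p\tilde q}$ exactly when $p\ge2$. For $s=0$ it holds only when $p=q=2$, respectively $p=2$. In the remaining cases the loss is logarithmic, and we find its exponent. For instance, if $\sigma\le s$, then
\[
\big\{\spk{\mu}^{-\sigma}\log^{-\nu}(2+|\mu|)K_\mu\big\}\subset\scrL\big(B^s_{pp}(\R^{n-1}),H^t_p(\R^n_+)\big)
\]
is $R$-bounded precisely in the following cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
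 &1<p<2&2\le p<\infty\\ \hline
s>0&\nu>\frac1p-\frac12&\nu\ge0\\
s=0&\nu>\frac1p-\frac12&\nu\ge\frac12-\frac1p
\end{array}
\]

We also obtain the optimal form of the weak-type theorem (Theorem~\ref{thm:lorentz}). For a boundary space $X$, the family $\{\spk{\mu}^{1/p}K_\mu\}$ is $R$-bounded from $X$ to $L^{p,r}(\R_+;X)$ if and only if $X$ has cotype $r$. For $X=L^q$ this replaces $L^{p,\infty}$ by $L^{p,\max(2,q)}$. It also shows that the strong-type assertion of \cite[Theorem~4.11]{DLS25} needs the additional hypothesis $q\le p$.

The two main theorems use neither Mikhlin's theorem nor interpolation. They therefore hold for functions with values in any Banach space, and they include the case $q=\infty$ of the Besov scale. One point is less explicit than the rest. For $s=0$ and general weights, we evaluate one term of our formula only for scalar functions, and only for boundary spaces other than $F^0_{p\infty}$. For the weights $\spk{\mu}^{-\gamma}$ there is no exception (Corollary~\ref{cor:powers}).

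Section~\ref{sec:2} reduces $R$-bounds to estimates with one parameter on each dyadic scale. In Section~\ref{sec:3} we decompose Poisson operators into dyadic pieces and construct left inverses. The main results are proved in Section~\ref{sec:4}. Section~\ref{sec:5} deals with further function spaces and Section~\ref{sec:6} with the heat equation.

Our notation is as follows. We assume $n\ge2$ and write $x=(x',x_n)$, $\spk{\mu}=(1+|\mu|^2)^{1/2}$ and $\spk{\xi',\mu}=(1+|\xi'|^2+|\mu|^2)^{1/2}$. The letter $E$ denotes a nonzero complex Banach space, and $\|\cdot\|_p$ is the norm of $L^p(\R^{n-1};E)$. For $E$-valued Bessel potential, Besov and Triebel--Lizorkin spaces see \cite[Chapter~14]{HNVW3}; spaces on $\R^n_+$ are defined by restriction. For $1\le r,q\le\infty$ we define the exponent $r\ominus q$ by $\frac1{r\ominus q}=(\frac1r-\frac1q)_+$, so that
\begin{equation}\label{eq:holder}
\|v\|_{\ell^{r\ominus q}}=\sup\big\{\|(v_jc_j)_j\|_{\ell^r}\ \big|\ c\text{ finitely supported},\ \|c\|_{\ell^q}\le1\big\}.
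\end{equation}
Constants in $\lesssim$ and $\asymp$ may depend on the exponents, the sector and the symbol-kernel, but never on the weight.

\section{Some background on $R$-boundedness}\label{sec:2}

Let $(\eps_j)$ be a sequence of independent random variables, uniformly distributed on the unit circle. All random sums below are finite. The $R$-bound $\calR(\mathcal T)$ of $\mathcal T\subset\scrL(X,Y)$ is the least $C\in[0,\infty]$ such that
\[
\E\Big\|\sum_i\eps_iT_ix_i\Big\|_Y\le C\,\E\Big\|\sum_i\eps_ix_i\Big\|_X\qquad(T_i\in\mathcal T,\ x_i\in X).
\]
We put $\calR(\mathcal T)=\infty$ if some member of $\mathcal T$ is not bounded from $X$ to $Y$.

We use three facts from \cite[Chapter~6]{HNVW2}. All finite moments of $\|\sum\eps_ix_i\|$ are equivalent (Kahane--Khintchine). They do not increase if the $x_i$ are multiplied by scalars of modulus at most one (contraction principle). Finally, L\'evy's inequality gives
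\begin{equation}\label{eq:levy}
\E\max_J\Big\|\sum_{j\le J}\eps_jx_j\Big\|^q\le2\,\E\Big\|\sum_j\eps_jx_j\Big\|^q\qquad(1\le q<\infty).
\end{equation}

\begin{definition}
For a Banach space $Z$, a nonnegative sequence $v=(v_j)_{j\ge0}$ and $1\le r\le\infty$, let $\bC_r(v;Z)$ be the least $C\in[0,\infty]$ such that
\[
\big\|(v_j\|z_j\|)_j\big\|_{\ell^r}\le C\,\E\Big\|\sum_j\eps_jz_j\Big\|\qquad(z_j\in Z).
\]
The space $Z$ has \emph{cotype} $r$ if this constant is finite for $v\equiv1$.
\end{definition}

For $1\le p<\infty$ we have
\begin{equation}\label{eq:cotypeLp}
\bC_r\big(v;L^p(\R^{n-1})\big)\asymp\|v\|_{\ell^{r\ominus\max(p,2)}} .
\end{equation}
The upper bound follows from \eqref{eq:holder}, since $L^p$ has cotype $\max(p,2)$. For the lower bound, take multiples of a single function if $p\le2$ and disjointly supported functions if $p>2$.

The parameter ranges over a sector $\Sigma=\{\mu\ne0\mid\vartheta_0<\arg\mu<\vartheta_1\}\subset\C\cong\R^2$ with $0<\vartheta_1-\vartheta_0\le2\pi$. A \emph{weight} is a function $w\colon\Sigma\to[0,\infty)$ that is bounded on bounded sets. For $j\in\N_0$ we put
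\[
\Sigma_j=\{\mu\in\Sigma\mid2^j<1+|\mu|\le2^{j+1}\},\qquad w_j=\sup_{\Sigma_j}w,\qquad W_j=\max_{i\le j}w_i .
\]
The next lemma is a version of the familiar principle that integrable derivatives give $R$-bounds, cf.\ \cite{Wei01} and \cite[Section~8.5]{HNVW2}.

\begin{lemma}\label{lem:discrete}
Let $T\in C^2(\Sigma;\scrL(X,Y))$. Suppose that
\[
\E\Big\|\sum_j\eps_jw_j2^{j|\beta|}(\partial^\beta T)(\mu_j)g_j\Big\|_Y\le C\,\E\Big\|\sum_j\eps_jg_j\Big\|_X
\]
for all $|\beta|\le2$, $\mu_j\in\Sigma_j$ and $g_j\in X$. Then $\calR(\{w(\mu)T(\mu)\mid\mu\in\Sigma\})\lesssim C$.
\end{lemma}

\begin{proof}
Put $f_j(\rho,\vartheta)=T\big((2^j(1+\rho)-1)e^{i\vartheta}\big)$ for $0<\rho\le1$, and fix $\vartheta_*\in(\vartheta_0,\vartheta_1)$. Then
\[
f_j(\rho,\vartheta)=f_j(1,\vartheta_*)+\int_1^\rho\partial_1f_j(\cdot,\vartheta_*)+\int_{\vartheta_*}^\vartheta\partial_2f_j(1,\cdot)+\int_1^\rho\!\int_{\vartheta_*}^\vartheta\partial_1\partial_2f_j .
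\]
By the chain rule, there are a finite measure space $Z$ independent of $j$, points $\mu_j(z)\in\Sigma_j$, and scalars $|c_\beta(\mu,z)|\lesssim1$ such that
\[
w(\mu)T(\mu)=\sum_{|\beta|\le2}\int_Zc_\beta(\mu,z)\,w_j2^{j|\beta|}(\partial^\beta T)(\mu_j(z))\,dz\qquad(\mu\in\Sigma_j).
\]
Let $\lambda_i\in\Sigma_{j(i)}$ and $x_i\in X$, and let $(\eps_i')$ be an independent copy of $(\eps_i)$. For fixed $\beta$, $z$ and $\eps'$, apply the hypothesis to $g_j=\sum_{j(i)=j}\eps_i'c_\beta(\lambda_i,z)x_i$. Then average over $\eps'$. Since $(\eps_{j(i)}\eps'_i)_i$ has the same distribution as $(\eps_i)_i$, the contraction principle bounds the right-hand side by a multiple of $C\,\E\|\sum\eps_ix_i\|$. Integration over $z$ and summation over $\beta$ finish the proof.
\end{proof}

\section{Poisson operators}\label{sec:3}

\subsection{Symbol-kernels}

\begin{definition}
Let $d\in\R$. A smooth function $k\colon\R^{n-1}\times\Sigma\times\R_+\to\scrL(E)$ belongs to $S^d_P$ if
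\begin{equation}\label{eq:symbol}
\big\|x_n^\ell\partial_n^{\ell'}\partial_{\xi'}^{\alpha'}\partial_\mu^\beta k(\xi',\mu,x_n)\big\|\lesssim\spk{\xi',\mu}^{d-\ell+\ell'-|\alpha'|-|\beta|}
\end{equation}
for all $\ell,\ell',\alpha',\beta$. It belongs to the weak class $S^d_{P,w}$ if \eqref{eq:symbol} holds whenever $\ell\ge\ell'$. We call $k$ \emph{nondegenerate} if it is scalar and
\[
\int_0^\infty|k(\xi',\mu,x_n)|^2\,dx_n\gtrsim\spk{\xi',\mu}^{2d-1}.
\]
The associated Poisson operator is given by $(K_\mu g)(\cdot,x_n)=k(D',\mu,x_n)g$.
\end{definition}

By the chain rule, these are the classes of \cite[Definitions~3.2 and~4.7]{DLS25}. For $x_n>0$ the kernel is a Schwartz function of $\xi'$. Hence $K_\mu g$ is a smooth function on $\R^n_+$ for every $g\in\scrS'(\R^{n-1};E)$.

\begin{example}
Problem \eqref{eq:dirichlet} has the symbol-kernel $k=\exp(-x_n\sqrt{1+|\xi'|^2+\mu^2})$, which lies in $S^0_P$ by \cite[Example~3.3]{DLS25} and is nondegenerate. More generally, a scalar $k\in S^d_P$ is nondegenerate if
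\[
\sum_{\ell\le L}\spk{\xi',\mu}^{-\ell}|\partial_n^\ell k(\xi',\mu,0)|\gtrsim\spk{\xi',\mu}^d
\]
for some $L$. The reason is that on bounded subsets of $\scrS(\R_+)$, convergence in $L^2$ implies convergence of all derivatives at $0$.
\end{example}

\subsection{Dyadic decomposition}

Fix a radial $\varphi\in C_c^\infty$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge\frac32$. On $\R^{n-1}$ put $S_m=\varphi(2^{-m}D')$, $\Delta_0=S_0$ and $\Delta_m=S_m-S_{m-1}$. The corresponding blocks on $\R^n$ are denoted by $\Phi_m$. These operators define our Besov and Triebel--Lizorkin norms. For $m\ge j$ let
\[
\Delta^j_m=\begin{cases}S_j,&m=j,\\ \Delta_m,&m>j,\end{cases}
\]
and let $\varphi^j_m$ be the symbol of $\Delta^j_m$. For $\mu\in\Sigma_j$ we have $\spk{\xi',\mu}\asymp2^m$ on $\operatorname{supp}\varphi^j_m$. Moreover, $K_\mu g=\sum_{m\ge j}K_\mu\Delta^j_mg$ locally uniformly on $\R^n_+$.

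By a \emph{tangential space} we mean one of the $E$-valued spaces $H^s_q$, $B^s_{q\tilde q}$, $F^s_{q\tilde q}$ on $\R^{n-1}$, where $s\in\R$, $1\le q<\infty$ and $1\le\tilde q\le\infty$. We abbreviate $e_m(x_n)=\spk{2^mx_n}^{-2}$. Given $p$ and $N\in\N$, we put
\[
[u]_m=\max_{|\alpha|\le N}\ \sup_{x_n>0}\ 2^{-m|\alpha|}\spk{2^mx_n}^N\|\partial^\alpha u(\cdot,x_n)\|_p .
\]

\begin{lemma}\label{lem:piece}
Let $\mu\in\Sigma_j$, $m\ge j$ and $\beta\in\N_0^2$.
\begin{itemize}
\item[a)] If $k\in S^d_{P,w}$ and $X$ is a tangential space, then
\[
\|(\partial^\beta_\mu K_\mu\Delta^j_mg)(\cdot,x_n)\|_X\lesssim2^{m(d-|\beta|)}e_m(x_n)\|g\|_X .
\]
\item[b)] If $k\in S^d_P$, then $[\partial_\mu^\beta K_\mu\Delta^j_mg]_m\lesssim2^{m(d-|\beta|)}\|\Delta^j_mg\|_p$. If also $\mu_*\in\Sigma_0$ and $m>j$, then
\[
[(K_\mu-K_{\mu_*})\Delta_mg]_m\lesssim2^{md}2^{j-m}\|\Delta_mg\|_p .
\]
\end{itemize}
\end{lemma}

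\begin{proof}
Suppose that a symbol $a(\xi')$ is supported in $|\xi'|\le2^{m+2}$ and that $\|\partial^{\alpha'}a\|\le C2^{-m|\alpha'|}$ for $|\alpha'|\le n$. Then its convolution kernel has $L^1$-norm $\lesssim C$. By Minkowski's inequality,
\begin{equation}\label{eq:bernstein}
\|a(D')\|_{\scrL(X)}\lesssim C
\end{equation}
for every tangential space $X$. Part a) follows from this and \eqref{eq:symbol}, with $a=\varphi^j_m\partial^\beta_\mu k$.

For b), let $\tilde\varphi=\varphi(2^{-m-1}\cdot)$ if $m=j$, and $\tilde\varphi=\varphi(2^{-m-1}\cdot)-\varphi(2^{-m+2}\cdot)$ if $m>j$. This function equals $1$ on $\operatorname{supp}\varphi^j_m$. The first estimate follows by applying \eqref{eq:bernstein} to $a=\tilde\varphi\,(i\xi')^{\alpha'}\partial_n^{\alpha_n}\partial_\mu^\beta k$. For the second, integrate $\nabla_\mu k$ along a path in $\Sigma_0\cup\dots\cup\Sigma_j$ from $\mu_*$ to $\mu$ of length $\lesssim2^j$. On this path the first estimate applies to $\Delta_m$ with $|\beta|=1$.
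\end{proof}

\begin{remark}\label{rem:smooth}
For $j=0$ and $\beta=0$, the proofs of a) and of the first estimate in b) involve only one value of $\mu$. They therefore apply to parameter-independent kernels, with bounds that depend on finitely many constants in \eqref{eq:symbol}. Whenever these bounds control the operator norm in $\scrL(X,Y)$, we may apply them to the Taylor remainders of $\mu\mapsto\partial^\beta_\mu k(\cdot,\mu,\cdot)$. It follows that $\mu\mapsto K_\mu$ is then a smooth map into $\scrL(X,Y)$.
\end{remark}

The lower bounds rest on the following left inverses.

\begin{lemma}\label{lem:inverse}
Let $k\in S^d_{P,w}$ be nondegenerate and $M\in\N_0$. There is $R>1$ with the following property. For all $\mu\in\Sigma_j$ and $m\ge j$ there is a smooth function $\lambda(\xi',x_n)$, supported in $\{|\xi'|\le2^{m+1},\ R^{-1}\le2^mx_n\le R\}$, such that
\[
|\partial_{\xi'}^{\alpha'}\partial_n^\ell\lambda|\lesssim2^{m(1-d-M-|\alpha'|+\ell)}
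\]
and such that the operator
\[
\Lambda_{m,\mu}u=\int_0^\infty\lambda(D',x_n)\partial_n^Mu(\cdot,x_n)\,dx_n
\]
satisfies $\Lambda_{m,\mu}K_\mu=\Delta^j_m$.
\end{lemma}

\begin{proof}
For $\xi'\in\operatorname{supp}\varphi^j_m$ put $f(y)=2^{-md}k(\xi',\mu,2^{-m}y)$. Nondegeneracy and Hardy's inequality give $1\lesssim\|f\|_{L^2(\R_+)}\lesssim\|y^Mf^{(M)}\|_{L^2(\R_+)}$. By \eqref{eq:symbol} we have $|y^Mf^{(M)}(y)|\lesssim\spk{y}^{-2}$. Hence there is a fixed $0\le\chi\in C_c^\infty(\R_+)$ such that
\[
I(\xi'):=\int_0^\infty\chi(2^mx_n)|\partial_n^Mk|^2\,dx_n\gtrsim2^{m(2d+2M-1)}\qquad(\xi'\in\operatorname{supp}\varphi^j_m).
\]
Take $\lambda=\varphi^j_m\,I^{-1}\chi(2^mx_n)\,\overline{\partial_n^Mk}$. Then $\int\lambda\,\partial_n^Mk\,dx_n=\varphi^j_m$. The estimates follow from \eqref{eq:symbol}, because $x_n\asymp2^{-m}$ on the support.
\end{proof}

\subsection{Sums of dyadic pieces}

We write $L^{p,r}$ for the Lorentz space and $G^*$ for the decreasing rearrangement of $G$.

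\begin{lemma}\label{lem:lorentz}
Let $1<p<\infty$ and $1\le r\le\infty$. For $b_l\ge0$ and $G\ge0$,
\[
\Big\|\sum_{l\ge0}b_l2^{l/p}e_l\Big\|_{L^{p,r}(\R_+)}\lesssim\|b\|_{\ell^r},\qquad
\Big\|\Big(2^{l/p'}\!\int_0^\infty e_lG\Big)_{l\ge0}\Big\|_{\ell^r}\lesssim\|G\|_{L^{p,r}(\R_+)} .
\]
\end{lemma}

\begin{proof}
Recall that $\|G\|_{L^{p,r}}\asymp\|(2^{-i/p}G^*(2^{-i}))_{i\in\mathbb Z}\|_{\ell^r}$. The function $F=\sum b_l2^{l/p}e_l$ is decreasing, and
\[
2^{-i/p}F(2^{-i})=\sum_l2^{(l-i)/p}\spk{2^{l-i}}^{-2}b_l .
\]
Moreover,
\[
2^{l/p'}\!\int e_lG\le2^{l/p'}\!\int e_lG^*\le\sum_i2^{(l-i)/p'}\spk{2^{l-i}}^{-2}\,2^{-i/p}G^*(2^{-i}).
\]
Both claims now follow from Young's inequality for sequences.
\end{proof}

For the rest of this section and in Section~\ref{sec:besov}, let $1<p<\infty$, $t\in\R$, and
\begin{equation}\label{eq:Y}
\begin{aligned}
Y&=B^t_{pr}(\R^n_+;E)&&\text{with }1\le r\le\infty,\quad\text{or}\\
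Y&\in\{F^t_{p\tilde q}(\R^n_+;E),\ H^t_p(\R^n_+;E)\}&&\text{with }1\le\tilde q\le\infty\text{ and }r:=p .
\end{aligned}
\end{equation}
In the second case $F^t_{p1}\hookrightarrow Y\hookrightarrow F^t_{p\infty}$. We fix an integer $M>|t|+4$. We use this $M$ in Lemma~\ref{lem:inverse}, and we take $N=M+2$ in the definition of $[u]_m$. The next result is a variant of the usual molecular estimates, cf.\ \cite{FJ90}.

\begin{proposition}\label{prop:sum}
\begin{itemize}
\item[a)] Let $u_m\in C^\infty(\R^n_+;E)$ and $a_m=2^{m(t-1/p)}[u_m]_m$. If $a\in\ell^r$, then $u=\sum_{m\ge0}u_m$ converges in the sense of distributions and $\|u\|_Y\lesssim\|a\|_{\ell^r}$.
\item[b)] Let $\Lambda_m=\Lambda_{m,\mu}$ be as in Lemma~\ref{lem:inverse}, where $\mu\in\Sigma_0\cup\dots\cup\Sigma_m$ may depend on $m$. Then
\[
\big\|(2^{m(t+d-1/p)}\|\Lambda_mu\|_p)_m\big\|_{\ell^r}\lesssim\|u\|_Y\qquad(u\in Y).
\]
\end{itemize}
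\end{proposition}

\begin{proof}
a) We use the classical extension by reflections. Choose $c_1,\dots,c_{2M}$ with $\sum_ic_i(-i)^h=1$ for $-M\le h\le M-1$; this is a Vandermonde system. Extend $u_m$ by $U_m(x',x_n)=\sum_ic_iu_m(x',-ix_n)$ for $x_n<0$.

The equations with $h\ge0$ show that the derivatives of $U_m$ of order less than $M$ do not jump at $x_n=0$. Those with $h<0$ show that $\int_\R x_n^iU_m\,dx_n=0$ for $0\le i<M$. Integrating $M$ times in $x_n$, we get $U_m=2^{-mM}\partial_n^MV_m$, where
\[
\|V_m(\cdot,x_n)\|_p+\max_{|\alpha|=M}2^{-mM}\|\partial^\alpha U_m(\cdot,x_n)\|_p\lesssim e_m(x_n)[u_m]_m .
\]
For $l\le m$, move $\partial_n^M$ onto the kernel of $\Phi_l$. For $l>m$, write $\Phi_lU_m=2^{-lM}\sum_{|\alpha|=M}2^{ln}\psi_\alpha(2^l\cdot)*\partial^\alpha U_m$ with fixed $\psi_\alpha\in\scrS(\R^n)$. In both cases Young's inequality in $x'$ gives
\begin{align*}
\|\Phi_lU_m(\cdot,x_n)\|_p&\lesssim2^{-M|l-m|}e_{\min(l,m)}(x_n)[u_m]_m\\
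&\le2^{-(M-2)|l-m|}e_l(x_n)[u_m]_m .
\end{align*}
In particular $\|U_m\|_{B^{t-1}_{p1}}\lesssim2^{-m}a_m$, so $U=\sum U_m$ converges. Furthermore,
\[
2^{lt}\|\Phi_lU(\cdot,x_n)\|_p\lesssim b_l2^{l/p}e_l(x_n),\qquad b_l=\sum_m2^{-|l-m|}a_m .
\]
This gives $\|U\|_{B^t_{pr}}\lesssim\|b\|_{\ell^r}\lesssim\|a\|_{\ell^r}$. By Minkowski's inequality in $x'$ and Lemma~\ref{lem:lorentz}, it also gives
\[
\|U\|_{F^t_{p1}}\lesssim\Big\|\sum_lb_l2^{l/p}e_l\Big\|_{L^p(\R)}\lesssim\|a\|_{\ell^p}.
\]

b) Let $U$ be an extension of $u$. By Lemma~\ref{lem:inverse},
\[
2^{md}\Lambda_mu=(\theta_m*U)(\cdot,0),\qquad\theta_m=2^{mn}(\partial_n^M\psi_m)(2^m\cdot),
\]
where the $\psi_m$ form a bounded subset of $\scrS(\R^n)$. Write $U=\sum_l\tilde\phi_l*\Phi_lU$, where $\tilde\phi_l$ is the kernel of a slightly enlarged dyadic block. The moments of $\theta_m$ of order less than $M$ vanish, and so do those of $\tilde\phi_l$ for $l\ge1$. Hence, with $i=\min(l,m)$,
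\[
|\theta_m*\tilde\phi_l(y)|\lesssim2^{-M|l-m|}2^{in}\spk{2^iy}^{-n-1}.
\]
The integral of this function over $y'$ is $\lesssim2^{-(M-1)|l-m|}2^le_l(y_n)$. Therefore
\begin{gather*}
2^{m(t+d-1/p)}\|\Lambda_mu\|_p\lesssim\sum_l2^{-|l-m|}b_l,\\
b_l=2^{l/p'}\!\int_\R e_l(x_n)\,2^{lt}\|\Phi_lU(\cdot,x_n)\|_p\,dx_n .
\end{gather*}
H\"older's inequality gives $b_l\lesssim2^{lt}\|\Phi_lU\|_{L^p(\R^n;E)}$, which settles the Besov case. In the other case, apply Lemma~\ref{lem:lorentz} on both half-lines to
\[
G(x_n)=\Big\|\sup_l2^{lt}\|\Phi_lU(\cdot,x_n)\|_E\Big\|_{L^p(\R^{n-1})}.
\]
It yields $\|b\|_{\ell^p}\lesssim\|G\|_{L^p(\R)}=\|U\|_{F^t_{p\infty}}$.
\end{proof}

\section{$R$-boundedness of parameter-dependent Poisson operators}\label{sec:4}

\subsection{$R$-boundedness in Besov and Triebel--Lizorkin spaces}\label{sec:besov}

Let $Y$ and $r$ be as in \eqref{eq:Y}. Let $s,d\in\R$, $1\le q\le\infty$, and
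\[
X=B^s_{pq}(\R^{n-1};E),\ \ \bar q:=q,\qquad\text{or}\qquad X=F^s_{pq}(\R^{n-1};E),\ \ \bar q:=\max(p,q).
\]
In both cases $X\hookrightarrow B^s_{p\bar q}$. Given a weight $w$, we put
\[
\sigma=t+d-\tfrac1p,\qquad v_m=2^{m\sigma}w_m,\qquad\bH=\big\|(2^{m(\sigma-s)}W_m)_m\big\|_{\ell^{r\ominus\bar q}} .
\]
We denote by $\bL\in[0,\infty]$ the least constant such that
\begin{equation}\label{eq:L}
\big\|(v_m\|S_mg_m\|_p)_m\big\|_{\ell^r}\le\bL\,\E\Big\|\sum_m\eps_mg_m\Big\|_X\qquad(g_m\in X).
\end{equation}
The quantity $\bH$ accounts for the frequencies $|\xi'|\gtrsim|\mu|$, and $\bL$ for the lower ones.

\begin{theorem}\label{thm:main}
Let $k\in S^d_P$ and $\scrK=\{w(\mu)K_\mu\mid\mu\in\Sigma\}$. Then, in $\scrL(X,Y)$,
\[
\calR(\scrK)\lesssim\bH+\bL .
\]
If $k$ is nondegenerate, then $\calR(\scrK)\asymp\bH+\bL$.
\end{theorem}

The second theorem evaluates $\bL$. We put $b=\max(p,2)$ and $D_\kappa=\{m\in\N_0\mid2^\kappa\le m+1<2^{\kappa+1}\}$ for $\kappa\in\N_0$. We also put $a=\min(p,2)$ if $X$ is a Besov space, and $a=2$ if $X$ is a Triebel--Lizorkin space. For $E=\C$ and $s=0$, the embedding $X\hookrightarrow L^p$ holds if and only if $q\le a$.

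\begin{theorem}\label{thm:L}
\begin{itemize}
\item[a)] If $s<0$, then $\bL\lesssim\bH$.
\item[b)] One always has $\bL\ge\bC_r(v;L^p(\R^{n-1};E))$. If $X\hookrightarrow L^p(\R^{n-1};E)$, in particular if $s>0$, then the two sides are equivalent. For $E=\C$ this means
\[
\bL\asymp\|v\|_{\ell^{r\ominus b}} .
\]
\item[c)] Let $E=\C$, $s=0$, $q>a$ and $X\ne F^0_{p\infty}$. Then
\[
\bL\asymp\Big\|\Big(2^{\kappa(\frac1a-\frac1q)}\|v\|_{\ell^{r\ominus b}(D_\kappa)}\Big)_{\kappa\ge0}\Big\|_{\ell^{r\ominus\bar q}} .
\]
\end{itemize}
\end{theorem}

We prepare the proofs with two observations.

First, let $(g_j)$ be a finite sequence in $X$. Put $h_j=(w_j/W_j)g_j$, with $0/0=0$, and
\[
\Xi_J=\sum_{j\le J}\eps_jh_j,\qquad A_m=\max_J\|\Delta_m\Xi_J\|_p .
\]
Since $(W_j)$ is nondecreasing, summation by parts gives
\begin{equation}\label{eq:abel}
w_j\|\Delta_mg_j\|_p\le2W_jA_m,\qquad\Big\|\Delta_m\sum_{j<m}\eps_jw_jg_j\Big\|_p\le2W_mA_m .
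\end{equation}
Moreover,
\begin{equation}\label{eq:max}
\E\big\|(2^{ms}A_m)_m\big\|_{\ell^{\bar q}}\lesssim\E\Big\|\sum_j\eps_jh_j\Big\|_{B^s_{p\bar q}}\lesssim\E\Big\|\sum_j\eps_jg_j\Big\|_X .
\end{equation}
For $\bar q<\infty$, the first inequality follows by applying \eqref{eq:levy} with exponent $\bar q$ for each $m$, summing, and using Kahane--Khintchine. For $\bar q=\infty$, the left-hand side equals $\E\max_J\|\Xi_J\|_{B^s_{p\infty}}$, and we apply \eqref{eq:levy} in that space. The second inequality follows from the contraction principle.

Second, put $\eta_l=\frac78\,2^l$. If $f\in L^p$ has spectrum in $\{|\xi'|\le\frac18\}$, then $e^{i\eta_lx_1}f$ has spectrum in $\{\frac34\,2^l\le|\xi'|\le2^l\}$. Hence
\begin{equation}\label{eq:modulate}
\Delta_m(e^{i\eta_lx_1}f)=\delta_{ml}\,e^{i\eta_lx_1}f .
\end{equation}
The restriction on the spectrum can be removed by \emph{rescaling}, in the following sense. Consider an inequality for finitely many functions whose two sides are continuous in $L^p$ and are multiplied by the same factor under a common dilation. If it holds for functions with spectrum in $\{|\xi'|\le\frac18\}$, then it holds for all band-limited functions, and so for all functions in $L^p$.

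\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} We may assume that $w\not\equiv0$ and $\bH+\bL<\infty$. Then $(2^{m(\sigma-s)})_m\in\ell^{r\ominus\bar q}$. By Lemma~\ref{lem:piece} and Proposition~\ref{prop:sum}\,a), a parameter-independent Poisson operator $K$ of order $d$ therefore satisfies
\[
\|Kg\|_Y\lesssim\|(2^{m\sigma}\|\Delta_mg\|_p)_m\|_{\ell^r}\lesssim\|g\|_X .
\]
Thus $\mu\mapsto K_\mu\in\scrL(X,Y)$ is smooth by Remark~\ref{rem:smooth}, and it suffices to verify the hypothesis of Lemma~\ref{lem:discrete}.

Fix $|\beta|\le2$, $\mu_j\in\Sigma_j$ and $\mu_*\in\Sigma_0$. Let $T_j=2^{j|\beta|}(\partial_\mu^\beta K)_{\mu_j}$. Let $T_*=K_{\mu_*}$ if $\beta=0$, and $T_*=0$ otherwise. Then $u=\sum_j\eps_jw_jT_jg_j$ equals $\sum_mu_m$, where
\[
u_m=\eps_mw_mT_mS_mg_m+T_*\Delta_m\sum_{j<m}\eps_jw_jg_j+\sum_{j<m}\eps_jw_j(T_j-T_*)\Delta_mg_j .
\]
Lemma~\ref{lem:piece}\,b) and \eqref{eq:abel} give
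\begin{align*}
2^{-md}[u_m]_m&\lesssim w_m\|S_mg_m\|_p+\Big\|\Delta_m\sum_{j<m}\eps_jw_jg_j\Big\|_p+\sum_{j<m}2^{j-m}w_j\|\Delta_mg_j\|_p\\
&\lesssim w_m\|S_mg_m\|_p+W_mA_m .
\end{align*}
By Proposition~\ref{prop:sum}\,a) and \eqref{eq:holder},
\[
\|u\|_Y\lesssim\big\|(v_m\|S_mg_m\|_p)_m\big\|_{\ell^r}+\bH\,\big\|(2^{ms}A_m)_m\big\|_{\ell^{\bar q}} .
\]
We take expectations and use \eqref{eq:L} and \eqref{eq:max}. This proves the upper bound.

\emph{Lower bound.} Let $k$ be nondegenerate and $\calR(\scrK)<\infty$. Choose $\mu_j\in\Sigma_j$ with $w(\mu_j)\ge w_j/2$, and put $u=\sum_j\eps_jw(\mu_j)K_{\mu_j}g_j$. Let $m\mapsto j(m)\le m$ be any map, and let $\Lambda_m=\Lambda_{m,\mu_{j(m)}}$. Then
\begin{equation}\label{eq:extract}
\E\big(\overline{\eps_{j(m)}}\,\Lambda_mu\big)=w(\mu_{j(m)})\,\Delta_m^{j(m)}g_{j(m)} .
\end{equation}
Minkowski's inequality and Proposition~\ref{prop:sum}\,b) yield
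\begin{equation}\label{eq:lower}
\big\|\big(2^{m\sigma}w_{j(m)}\|\Delta^{j(m)}_mg_{j(m)}\|_p\big)_m\big\|_{\ell^r}\lesssim\E\|u\|_Y\le\calR(\scrK)\,\E\Big\|\sum_j\eps_jg_j\Big\|_X .
\end{equation}
The choice $j(m)=m$ gives $\bL\lesssim\calR(\scrK)$.

Next choose $j(m)\le m$ with $w_{j(m)}=W_m$. Take finitely many $f_m\in L^p$ with spectrum in $\{|\xi'|\le\frac18\}$, and put
\[
g_j=\sum_{m:\,j(m)=j}2^{-ms}e^{i\eta_mx_1}f_m .
\]
Only indices $m\ge j$ occur in $g_j$. So \eqref{eq:modulate} gives $\Delta^{j(m)}_mg_{j(m)}=2^{-ms}e^{i\eta_mx_1}f_m$, also when $j(m)=m$. Thus \eqref{eq:lower} becomes
\[
\big\|(2^{m(\sigma-s)}W_m\|f_m\|_p)_m\big\|_{\ell^r}\lesssim\calR(\scrK)\,\|(f_m)_m\|_{\mathcal X},
\]
where $\mathcal X=\ell^q(L^p)$ in the Besov case and $\mathcal X=L^p(\ell^q)$ in the Triebel--Lizorkin case. By rescaling, this holds for all $f_m\in L^p$. Take multiples of one function if $\bar q=q$, and disjointly supported functions otherwise. Then $\|(f_m)\|_{\mathcal X}=\|(\|f_m\|_p)\|_{\ell^{\bar q}}$, and \eqref{eq:holder} gives $\bH\lesssim\calR(\scrK)$.
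\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
a) By \eqref{eq:abel},
\[
v_m\|S_mg_m\|_p\le2^{m\sigma}\sum_{l\le m}w_m\|\Delta_lg_m\|_p\le2\cdot2^{m(\sigma-s)}W_m\sum_{l\le m}2^{(m-l)s}\,2^{ls}A_l .
\]
Since $s<0$, the claim follows from \eqref{eq:holder}, Young's inequality and \eqref{eq:max}.

b) If $g$ has spectrum in the unit ball, then $S_mg=g$ and $\|g\|_X=\|g\|_p$. The lower bound follows by rescaling. The upper bound holds because the $S_m$ are uniformly bounded on $L^p$. For $E=\C$ use \eqref{eq:cotypeLp}.

c) We group the scales into the blocks $D_\kappa$, as in the blocking technique for Hardy's inequality \cite{GE98}. Put $\delta=\frac1a-\frac1q>0$.

\emph{Upper bound.} Let $P_\kappa=\sum_{l\in D_\kappa}\Delta_l$. The Littlewood--Paley inequality gives $\|P_\kappa g\|_p\lesssim\|(\Delta_lg)_{l\in D_\kappa}\|_{L^p(\ell^2)}$. In the Besov case we bound this by the norm of $\ell^a(L^p)$. H\"older's inequality on $D_\kappa$, which has $2^\kappa$ elements, then gives in both cases
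\[
\|P_\kappa g\|_p\lesssim2^{\kappa\delta}\|(\Delta_lg)_{l\in D_\kappa}\|_{\mathcal X}.
\]
Hence $\|(2^{-\kappa\delta}\|P_\kappa g\|_p)_\kappa\|_{\ell^{\bar q}}\lesssim\|g\|_X$. Since $\delta>0$, the same bound holds with $Q_\kappa=P_0+\dots+P_{\kappa+1}$ in place of $P_\kappa$.

For $m\in D_\kappa$ we have $S_m=S_mQ_\kappa$. As $L^p$ has cotype $b$, we obtain with $\Xi=\sum\eps_mg_m$ that
\[
\big\|(v_m\|S_mg_m\|_p)_m\big\|_{\ell^r(D_\kappa)}\lesssim\|v\|_{\ell^{r\ominus b}(D_\kappa)}\,\E\|Q_\kappa\Xi\|_p .
\]
By Minkowski's inequality, $\|(2^{-\kappa\delta}\E\|Q_\kappa\Xi\|_p)_\kappa\|_{\ell^{\bar q}}\lesssim\E\|\Xi\|_X$. Now \eqref{eq:holder} gives the upper bound.

\emph{Lower bound.} The term $\kappa=0$ equals $v_0$ and is covered by b). For the other terms, insert $g_m=\sum_{l\le m}e^{i\eta_lx_1}f_{ml}$ into \eqref{eq:L}. By \eqref{eq:modulate}, the Littlewood--Paley inequality and rescaling,
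\begin{equation}\label{eq:array}
\big\|\big(v_m\|(f_{ml})_l\|_{L^p(\ell^2)}\big)_m\big\|_{\ell^r}\lesssim\bL\,\E\Big\|\Big(\sum_m\eps_mf_{ml}\Big)_l\Big\|_{\mathcal X}
\end{equation}
for every finite array $(f_{ml})_{l\le m}$ in $L^p(\R^{n-1})$. Both sides depend only on the joint distribution of the $f_{ml}$. We may therefore use simple functions on $(0,1)^3$.

Let $(y_\kappa)_{\kappa\ge1}$ be nonnegative and finitely supported. Let $c_m\ge0$ satisfy $\|c\|_{\ell^b(D_\kappa)}\le1$ for all $\kappa$. We put
\[
f_{ml}(z)=2^{-\kappa/q}y_\kappa\,\phi_m(z_1)\psi_l(z_2)\chi_\kappa(z_3)\qquad(m\in D_\kappa,\ l\in D_{\kappa-1}),
\]
and $f_{ml}=0$ otherwise. The factors are chosen as follows.
\begin{itemize}
\item If $p\ge2$, the $\phi_m$ with $m\in D_\kappa$ are indicator functions of disjoint sets of measure $c_m^p$. If $p<2$, then $\phi_m$ is $c_m$ times the $m$-th Rademacher function on $(0,1)$.
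\item If $a=2$, then $\psi_l=1$. If $a=p<2$, the $\psi_l$ have disjoint supports and $L^p$-norm $1$.
\item If $\bar q=q$, then $\chi_\kappa=1$. Otherwise the $\chi_\kappa$ have disjoint supports and $L^p$-norm $1$.
\end{itemize}
In all cases $\|\phi_m\|_{L^p}=c_m$ and $\|(\psi_l)_{l\in D_{\kappa-1}}\|_{L^p(\ell^2)}=2^{(\kappa-1)/a}$. Hence
\[
\|(f_{ml})_l\|_{L^p(\ell^2)}\asymp2^{\kappa\delta}y_\kappa c_m\qquad(m\in D_\kappa).
\]

Let $\Theta_\kappa=\sum_{m\in D_\kappa}\eps_m\phi_m$. For each finite exponent $h$, the norm $\|\Theta_\kappa\|_{L^h(0,1)}$ is bounded uniformly in $\kappa$ and in the values of the $\eps_m$. This is trivial for $p\ge2$, and it is Khintchine's inequality for $p<2$. In the Besov case it follows at once that the norm on the right of \eqref{eq:array} is $\lesssim\|y\|_{\ell^q}$. In the Triebel--Lizorkin case that norm is at most
\[
\Big\|\Big(\sum_\kappa|y_\kappa\Theta_\kappa\chi_\kappa|^q\Big)^{1/q}\Big\|_{L^p((0,1)^3)} .
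\]
If $p\le q<\infty$, this is bounded by the $L^q$-norm, hence by a multiple of $\|y\|_{\ell^q}$. If $p>q$, it is $\lesssim\|y\|_{\ell^p}$ because the $\chi_\kappa$ have disjoint supports. Altogether,
\[
\Big\|\Big(2^{\kappa\delta}y_\kappa\|(v_mc_m)_m\|_{\ell^r(D_\kappa)}\Big)_{\kappa\ge1}\Big\|_{\ell^r}\lesssim\bL\,\|y\|_{\ell^{\bar q}} .
\]
We optimize over $c$ and then over $y$ by means of \eqref{eq:holder}. This completes the proof.
\end{proof}

For powers of $\spk{\mu}$ we obtain a characterization for all $E$, $X$ and $Y$. We write $\gamma_-=\max(-\gamma,0)$.

\begin{corollary}\label{cor:powers}
Let $k\in S^d_P$ and $\gamma\in\R$. The family $\{\spk{\mu}^{-\gamma}K_\mu\mid\mu\in\Sigma\}$ is $R$-bounded in $\scrL(X,Y)$ if both of the following conditions hold:
\begin{itemize}
\item[(i)] either $s>\sigma+\gamma_-$, or $s=\sigma+\gamma_-$ and $r\ge\bar q$;
\item[(ii)] either $\gamma>\sigma$, or $\gamma=\sigma$, $X\hookrightarrow L^p(\R^{n-1};E)$ and $L^p(\R^{n-1};E)$ has cotype $r$.
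\end{itemize}
If $k$ is nondegenerate, these conditions are also necessary.
\end{corollary}

\begin{proof}
Here $W_m\asymp2^{m\gamma_-}$, so (i) is equivalent to $\bH<\infty$. We assume (i) and show that (ii) is equivalent to $\bL<\infty$. Note that $v_m\asymp2^{m(\sigma-\gamma)}$.

If $\gamma<\sigma$, then $\bL\ge\sup v_m=\infty$. If $\gamma>\sigma$, then $\bL<\infty$. For $s<0$ this is Theorem~\ref{thm:L}\,a), and for $s\ge0$ it follows from $\|S_mg\|_p\lesssim(m+1)\|g\|_X$.

Let $\gamma=\sigma$. Then (i) forces $s\ge0$. By Theorem~\ref{thm:L}\,b), it remains to show that $\bL<\infty$ implies $X\hookrightarrow L^p$ when $s=0$. In this case \eqref{eq:L} gives $\sup_m\|S_mg\|_p\lesssim\|g\|_X$. For $q<\infty$ the embedding follows, since band-limited functions are dense in $X$. For $q=\infty$ the estimate cannot hold. Indeed, take $f\ne0$ as in \eqref{eq:modulate} with values in a line of $E$. Then $g=\sum_{l\le m}e^{i\eta_lx_1}f$ has $\|g\|_X=\|f\|_p$ and $\|S_mg\|_p\asymp(m+1)^{1/2}\|f\|_p$.
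\end{proof}

We now answer the question of \cite[Section~4.1]{DLS25}, which is the case $\nu=0$ of the next statement.

\begin{corollary}\label{cor:log}
Let $E=\C$, $s\ge0$, $\sigma\le s$ and $X=B^s_{pq}(\R^{n-1})$. Let $Y=B^t_{pq}(\R^n_+)$, or let $q=p$ and $Y=F^t_{p\tilde q}(\R^n_+)$. Put
\[
\nu_0=\Big(\frac1{\min(p,2)}-\frac1q\Big)_+,\qquad\nu_1=\Big(\frac1q-\frac1{\max(p,2)}\Big)_+ .
\]
For $k\in S^d_P$ and $\nu\ge0$, the family
\[
\big\{\spk{\mu}^{-\sigma}\log^{-\nu}(2+|\mu|)K_\mu\ \big|\ \mu\in\Sigma\big\}\subset\scrL(X,Y)
\]
is $R$-bounded under the following condition, which is also necessary if $k$ is nondegenerate:
\[
\begin{cases}
\nu>\nu_1\ \text{ or }\ \nu_1=0,&\text{if }s>0\text{ or }\nu_0=0,\\
\nu\ge\nu_0+\nu_1,&\text{if }s=0\text{ and }\nu_0>0 .
\end{cases}
\]
\end{corollary}

\begin{proof}
We have $r=\bar q=q$ and $W_m\lesssim2^{m\sigma_-}$. Since $\sigma+\sigma_-\le s$, it follows that $\bH<\infty$. Moreover $v_m\asymp(m+1)^{-\nu}$. In the first case Theorem~\ref{thm:L}\,b) gives $\bL\asymp\|v\|_{\ell^{1/\nu_1}}$. In the second case Theorem~\ref{thm:L}\,c) gives $\bL\asymp\sup_\kappa2^{\kappa(\nu_0+\nu_1-\nu)}$.
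\end{proof}

\subsection{$R$-boundedness in Lorentz spaces}

We turn to the weak class of symbol-kernels.

\begin{theorem}\label{thm:lorentz}
Let $1<p<\infty$ and $1\le r\le\infty$. Let $X$ be a tangential space, $k\in S^0_{P,w}$, and $w$ a weight. Then
\[
\scrK=\big\{w(\mu)\spk{\mu}^{1/p}K_\mu\ \big|\ \mu\in\Sigma\big\}\subset\scrL\big(X,L^{p,r}(\R_+;X)\big)
\]
satisfies $\calR(\scrK)\lesssim\bC_r((w_j);X)$. If $k$ is nondegenerate, then the following holds.
\begin{itemize}
\item[a)] For $w\equiv1$, the family $\scrK$ is $R$-bounded if and only if $X$ has cotype $r$.
\item[b)] For $X=H^s_q(\R^{n-1};E)$ one has $\calR(\scrK)\asymp\bC_r((w_j);X)$. In particular, for $X=L^q(\R^{n-1})$,
\[
\calR(\scrK)\asymp\|(w_j)\|_{\ell^{r\ominus\max(2,q)}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu_j\in\Sigma_j$, $T_j=2^{j|\beta|}(\partial^\beta_\mu K)_{\mu_j}$ and $u=\sum_j\eps_jw_j2^{j/p}T_jg_j$. By Lemma~\ref{lem:piece}\,a),
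\begin{align*}
\|u(\cdot,x_n)\|_X&\lesssim\sum_jw_j2^{j/p}\|g_j\|_X\sum_{m\ge j}e_m(x_n)\\
&=\sum_m2^{m/p}e_m(x_n)\sum_{j\le m}2^{(j-m)/p}w_j\|g_j\|_X .
\end{align*}
Lemma~\ref{lem:lorentz} and Young's inequality give
\[
\|u\|_{L^{p,r}(\R_+;X)}\lesssim\big\|(w_j\|g_j\|_X)_j\big\|_{\ell^r}\le\bC_r((w_j);X)\,\E\Big\|\sum_j\eps_jg_j\Big\|_X .
\]
The same calculation with $j=0$ only shows that Remark~\ref{rem:smooth} applies. The upper bound therefore follows from Lemma~\ref{lem:discrete}.

Now let $k$ be nondegenerate. Choose $\mu_j\in\Sigma_j$ with $w(\mu_j)\ge w_j/2$, and put $u=\sum_j\eps_jw(\mu_j)\spk{\mu_j}^{1/p}K_{\mu_j}g_j$. Let $\Lambda_m=\Lambda_{m,\mu_m}$ be given by Lemma~\ref{lem:inverse} with $M=0$. Arguing as in \eqref{eq:extract} and using \eqref{eq:bernstein}, we get
\[
w_m\|S_mg_m\|_X\lesssim2^{-m/p}\,\E\|\Lambda_mu\|_X\lesssim\E\,2^{m/p'}\!\int_0^\infty e_m(x_n)\|u(\cdot,x_n)\|_X\,dx_n .
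\]
By Minkowski's inequality and Lemma~\ref{lem:lorentz},
\begin{equation}\label{eq:lower2}
\big\|(w_m\|S_mg_m\|_X)_m\big\|_{\ell^r}\lesssim\calR(\scrK)\,\E\Big\|\sum_j\eps_jg_j\Big\|_X .
\end{equation}

For a), let $z_0,\dots,z_L\in X$. Apply \eqref{eq:lower2} with $g_{J+i}=z_i$ and let $J\to\infty$. We have $\liminf_J\|S_Jz\|_X\ge\|z\|_X$: in $H^s_q$ because $S_Jz\to z$, and in the other spaces because $\Delta_lS_J=\Delta_l$ for $l<J$. Hence $X$ has cotype $r$.

For b), we may assume $s=0$, since $\spk{D'}^s$ commutes with $K_\mu$. The claim then follows from \eqref{eq:lower2} by rescaling, and the last formula follows from \eqref{eq:cotypeLp}.
\end{proof}

\begin{remark}\label{rem:correction}
Take $r=p$, $w\equiv1$ and $X=L^q(\R^{n-1})$. Then $\scrK$ is $R$-bounded into $L^p(\R_+;L^q)$ exactly when $p\ge\max(2,q)$. The necessity argument extends that of \cite[Proposition~4.13]{Hum21}.

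In particular, the second assertion of \cite[Theorem~4.11]{DLS25} fails for $q>p\ge2$. This can also be seen directly for \eqref{eq:dirichlet}. Take $\mu_j=2^j$, and let $g_1,\dots,g_L$ be widely separated translates of one nonzero Schwartz function with spectrum in the unit ball. Then $\E\|\sum\eps_jg_j\|_q\asymp L^{1/q}$. Each layer $x_n\asymp2^{-j}$ contributes a fixed amount to the $p$-th power of the norm of $\sum\eps_j2^{j/p}K_{\mu_j}g_j$, so the mean of this norm is $\gtrsim L^{1/p}$.

The proof in \cite{DLS25} uses the embedding $L^q((Z_0,Z_1)_{\theta,p})\hookrightarrow(L^q(Z_0),L^q(Z_1))_{\theta,p}$, which in general requires $q\le p$. The applications in Section~6 of that paper have $q=p$ and are not affected.
\end{remark}

\section{$R$-boundedness in other function spaces}\label{sec:5}

The reductions of \cite[Sections~4.3 and~5]{DLS25} carry Theorem~\ref{thm:lorentz} over to further spaces. In this section $E=\C$.

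\begin{theorem}\label{thm:other}
Let $1<p,q<\infty$, $r=\max(2,q)$, $t,d\in\R$ and $k\in S^d_{P,w}$. If $a_1,a_2\in\R$ satisfy $\min(a_1,a_2,a_1+a_2)\ge d$, then
\[
\big\{\spk{\mu}^{\frac1p-a_1}K_\mu\ \big|\ \mu\in\Sigma\big\}\subset\scrL\big(H^{t+a_2}_q(\R^{n-1}),L^{p,r}(\R_+;H^t_q(\R^{n-1}))\big)
\]
is $R$-bounded.
\end{theorem}

\begin{proof}
Write $K_\mu=K^0_\mu\spk{D',\mu}^d$, where $K^0_\mu$ has the symbol-kernel $\spk{\xi',\mu}^{-d}k\in S^0_{P,w}$. By the assumption on $a_1$ and $a_2$, the symbols $\spk{\mu}^{-a_1}\spk{\xi'}^{-a_2}\spk{\xi',\mu}^d$ satisfy Mikhlin's condition uniformly in $\mu$. They therefore define an $R$-bounded family of operators on $L^q(\R^{n-1})$, see \cite[Corollary~2.3]{DLS25}. Now apply Theorem~\ref{thm:lorentz} to $K^0_\mu$.
\end{proof}

If $k\in S^d_{P,w}$ and $\gamma\ge0$, then $x_n^{\gamma+|\alpha|}\partial_x^\alpha K_\mu$ has a symbol-kernel in $S^{d-\gamma}_{P,w}$. If $k\in S^d_P$, then $\partial_n^\ell K_\mu$ has one in $S^{d+\ell}_P$. Applying Theorem~\ref{thm:other} to these operators, we see that $L^{p,\infty}$ may be replaced by $L^{p,\max(2,q)}$ in the definition of the Sobolev, totally characteristic, edge degenerate and weighted target spaces of \cite{DLS25}. Here $q$ is the tangential exponent. It may be replaced by $L^p$ if $p\ge\max(2,q)$.

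\section{Application to the heat equation}\label{sec:6}

As an illustration, consider
\begin{equation}\label{eq:heat}
\partial_tu+u-\Delta u=0\ \text{ in }\R\times\R^n_+,\qquad\gamma_0u=g\ \text{ on }\R\times\R^{n-1}.
\end{equation}
The solution operator $\mathcal P\colon g\mapsto u$ is the Fourier multiplier in time with symbol $\tau\mapsto K_{\sqrt{i\tau}}$, where $K_\mu$ is the operator of \eqref{eq:dirichlet}. The following result shows that the conditions found above reflect properties of the equation. For positive orders, part a) should be compared with the Triebel--Lizorkin trace spaces in \cite{DHP07}.

\begin{theorem}
Let $1<p_0,p,q<\infty$, $s>0$ and $\sigma\le s$.
\begin{itemize}
\item[a)] The operator
\[
\mathcal P\colon H^{\sigma/2}_{p_0}\big(\R;B^s_{pp}(\R^{n-1})\big)\to L^{p_0}\big(\R;H^{\sigma+1/p}_p(\R^n_+)\big)
\]
is bounded if and only if $p\ge2$.
\item[b)] The operator
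\[
\mathcal P\colon H^{-1/(2p)}_{p_0}\big(\R;L^q(\R^{n-1})\big)\to L^{p_0}\big(\R;L^p(\R_+;L^q(\R^{n-1}))\big)
\]
is bounded if and only if $p\ge\max(2,q)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\Sigma=\{|\arg\mu|<\pi/3\}$, and put $\sigma=-1/p$ in case b). We must decide whether $\mathcal M(\tau)=\spk{\tau}^{-\sigma/2}K_{\sqrt{i\tau}}$ is an $L^{p_0}$-multiplier. This function is smooth for $\tau\ne0$. It is bounded, by Section~\ref{sec:4} applied to weights supported in a single $\Sigma_j$.

All spaces involved are UMD spaces. By \cite{Wei01}, it is therefore sufficient that $\{\mathcal M(\tau),\tau\mathcal M'(\tau)\mid\tau\ne0\}$ be $R$-bounded. We have $\spk{\tau}^{1/2}\asymp\spk{\sqrt{i\tau}}$. Moreover, $\tau\frac{d}{d\tau}K_{\sqrt{i\tau}}$ has the symbol-kernel $\frac12\mu\cdot\nabla_\mu k\in S^0_P$, evaluated at $\mu=\sqrt{i\tau}$. Sufficiency thus follows from Corollary~\ref{cor:log} and Theorem~\ref{thm:lorentz}.

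Conversely, if $\mathcal M$ is a multiplier, then $\{\mathcal M(\tau)\mid\tau\ne0\}$ is $R$-bounded by the theorem of Cl\'ement and Pr\"uss \cite{CP01}. We apply the lower bounds of Theorems~\ref{thm:main}, \ref{thm:L}\,b) and~\ref{thm:lorentz}\,b) to weights supported on the rays $\arg\mu=\pm\pi/4$, which meet every $\Sigma_j$. They show that the constant sequence $1$ belongs to $\ell^{p\ominus\max(p,2)}$ in case a), and to $\ell^{p\ominus\max(2,q)}$ in case b). These are the stated conditions.
\end{proof}

\end{document}
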